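\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}

\newcommand{\QSym}{\mathbf{QSym}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\QSh}{\mathrm{QSh}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rD}{\overline{\Delta}}

\begin{document}

\title[Finite spaces over the integers]{Finite spaces, quasi-shuffle algebras, and cofree Hopf algebras over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linear span of finite topological spaces is a commutative cofree Hopf algebra, equipped with a family of surjections onto quasi-symmetric functions. We determine this Hopf algebra and these surjections over an arbitrary commutative ring. The former is the quasi-shuffle algebra of an explicit commutative algebra, and each of the latter is isomorphic to one and the same split projection. The proof rests on a classification of all graded connected Hopf algebras over $\Z$ that are polynomial and cofree. Contrary to what happens over $\Q$ or $\mathbb{F}_p$, they are not determined by their Poincar\'e series: those with a given series are parametrized by an explicit quotient of a product of groups $(\Z/g_n\Z)^\times$. This quotient is trivial for finite spaces and uncountable for quasi-symmetric functions. The main tool is the notion of Frobenius lattice, an integral analogue of graded Dieudonn\'e modules.
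\end{abstract}
\maketitle

\section{Introduction}

A topology on a finite set is the same thing as a preorder, and the linear span $\F$ of finite spaces is a Hopf algebra, with disjoint union as product and extraction of open subsets as coproduct. Foissy, Malvenuto and Patras proved two main theorems about it, over a field of any characteristic \cite[Theorems 19 and 21]{FMP}. According to the first one, $\F$ is cofree, and is therefore the enveloping algebra of a $B_\infty$-algebra. The second one provides, for each scalar $q$, a surjective Hopf algebra morphism $\phi_q$ from $\F$ to the algebra $\QSym$ of quasi-symmetric functions.

Cofreeness describes the coproduct, but leaves the product encoded in infinitely many operations $M_{k,l}$, $k,l\geq1$, on the primitive elements. The simplest situation is the one where only $M_{1,1}$ is non-zero. This operation is then a commutative and associative product, and the Hopf algebra is a quasi-shuffle algebra, as $\QSym$ is. Since $\F$ is defined over the integers, one would like to know whether it can be brought to this form without denominators and, more generally, which invariants such a Hopf algebra has over $\Z$. The present article answers both questions.

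Our first result is that, over any commutative ring $K$ and for any $q\in K$, there is a Hopf algebra isomorphism from $\F$ to the quasi-shuffle algebra of an explicit direct sum of algebras $xK[x]$, under which $\phi_q$ is induced by the projection on the first summand (Theorem~\ref{main}). In particular, $\phi_q$ has a Hopf algebra section, and does not depend on $q$ up to automorphisms of $\F$. Over $\Z$, we also find all the algebras whose quasi-shuffle algebra is $\F$ (Theorem~\ref{unique}). Our second result is a complete classification of the Hopf algebras over $\Z$ that are, like $\F$, polynomial and cofree (Theorem~\ref{classif}). Such a Hopf algebra, with $r_n$ independent primitive elements in degree $n$, exists if and only if $r_d\leq r_n$ whenever $d$ divides $n$. The isomorphism classes are then in bijection with an explicit abelian group $\Gamma(r)$. This group is trivial in the case of $\F$. On the other hand, there are $2^{\aleph_0}$ isomorphism classes with the Poincar\'e series of $\QSym$, and only one of them contains a quasi-shuffle algebra (Corollary~\ref{forms}).

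Over fields, the subject is well understood. In characteristic zero, quasi-shuffle algebras are isomorphic to shuffle algebras \cite{NR,Hoffman}. Foissy and Patras \cite{FP} extended this, with explicit isomorphisms, to all commutative cofree Hopf algebras, and worked out the case of $\F$. In the graded case, the Poincar\'e series is thus a complete invariant \cite{AT,AGGSZ}. Over a perfect field of characteristic $p$, Kuhn \cite{Kuhn} classified a class of Hopf algebras that contains the duals of quasi-shuffle algebras, using the noncommutative Witt vectors of Goerss, Lannes and Morel \cite{GLM}. His theorem is the closest to ours, and it yields the isomorphism type of $\F$ over such a field (see Section~\ref{examples}). These results do not decide the question over $\Z$, since the $2^{\aleph_0}$ Hopf algebras just mentioned become isomorphic over every field. The bicommutative counterpart of the problem was solved over $\Z_{(p)}$ and $\mathbb{F}_p$ by Ravenel and Wilson \cite{RW}; see also \cite{Shay}. Integral isomorphism classes of Hopf algebras dual to quasi-shuffle algebras are used as homotopy invariants in \cite{BG}. Our method borrows from Dieudonn\'e theory the action of a lift of the Frobenius map on functions whose differential is integral \cite{Fontaine,Katz}.

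Section 2 collects what we need on cofree Hopf algebras, quasi-shuffles and finite spaces. Section 3 constructs Frobenius maps on primitive elements. Section 4 shows that these maps form a complete invariant and deduces the classification. Section 5 returns to finite spaces.

Throughout the article, $K$ is a commutative ring and $p$ denotes a prime number. Graded modules are $\N$-graded with free components of finite rank, morphisms preserve degrees, and there is no sign rule. Hopf algebras are graded, connected and commutative. For an abelian group $M$ we put $M_{(p)}=M\otimes\Z_{(p)}$; if $M$ is a torsion group, this is its $p$-primary component.

\section{Cofree Hopf algebras and quasi-shuffles}

\subsection{Notation and definitions}

For a Hopf algebra $H$, we write $H^+$ for the augmentation ideal, $\rD(x)=\Delta(x)-x\otimes1-1\otimes x$ for the reduced coproduct on $H^+$, and $\Prim(H)$ for its kernel. We put $Q(H)=H^+/(H^+)^2$. The subalgebra generated by the elements of degree at most $n$ is a Hopf subalgebra, written $H^{[n]}$.

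If $V$ is a graded module with $V_0=0$, then $T(V)$ is the tensor coalgebra, with the deconcatenation coproduct, and $\pi:T(V)\to V$ is the projection. For any connected graded coalgebra $C$, the map $f\mapsto\pi\circ f$ is a bijection from coalgebra morphisms $C\to T(V)$ to linear maps $u:C^+\to V$. The component of $f$ in $V^{\otimes k}$ is $u^{\otimes k}$ composed with the iterated reduced coproduct. By triangularity with respect to length, a coalgebra morphism $T(V)\to T(W)$ is bijective if and only if its restriction $V\to W$ is.

\begin{defi}
A Hopf algebra $H$ is polynomial if it is a polynomial algebra on homogeneous generators. It is cofree if it is isomorphic to some $T(V)$ as a graded coalgebra. Its type is then the sequence $r=(r_n)_{n\geq1}$ of the ranks of the modules $\Prim(H)_n\cong V_n$.
\end{defi}

The type and the Poincar\'e series $(1-\sum r_nt^n)^{-1}$ determine each other.

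\begin{lemma}\label{cofree}
Let $H$ be cofree.
\begin{enumerate}
\item For any $K$-module $M$, the kernel of $\rD\otimes\Id_M$ is $\Prim(H)\otimes M$.
\item If $c\in H^+\otimes H^+$ is a cocycle, that is, if $(\rD\otimes\Id)(c)=(\Id\otimes\rD)(c)$, then $c=\rD(b)$ for some $b\in H^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the basis of words of $T(V)$. The map $\rD$ kills the letters, and sends distinct longer words to sums over disjoint non-empty sets of basis tensors $u\otimes v$. It is therefore split injective on the span of these words, which gives (1). If $c=\sum c_{u,v}\,u\otimes v$ is a cocycle, then $c_{uv,w}=c_{u,vw}$. Thus $c_{u,v}$ depends only on the word $uv$, which gives (2).
\end{proof}

\begin{lemma}\label{extend}
Let $H$ be polynomial and $H'$ be cofree.
\begin{enumerate}
\item Any Hopf algebra morphism $f:H^{[n-1]}\to H'$ extends to $H^{[n]}$. Given one extension, another one is obtained by adding, in degree $n$, an arbitrary linear map $H_n\to Q(H)_n\to\Prim(H')_n$.
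\item A Hopf algebra morphism $g:H'\to H$ that maps $\Prim(H')$ onto $\Prim(H)$ has a Hopf algebra section.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Extending $f$ amounts to choosing, for each generator $a$ of degree $n$, an element $f(a)\in H'_n$ whose reduced coproduct is the cocycle $(f\otimes f)\rD(a)$. Such an element exists by Lemma~\ref{cofree}, and any primitive element can be added to it.

2. Extend to $H^{[n]}$ a section $s$ defined on $H^{[n-1]}$. For each generator $a$ of degree $n$, the element $gs(a)-a$ is primitive. Subtract from $s(a)$ a primitive preimage of this element, and continue by induction.
\end{proof}

\subsection{Quasi-shuffle algebras}

Let $A$ be a graded commutative algebra with $A_0=0$. The quasi-shuffle algebra $\QSh(A)$ is the coalgebra $T(A)$, with the unique Hopf algebra product for which $\pi:T(A)^+\to A$ is multiplicative \cite{NR,Hoffman}. Composition with $\pi$ is a bijection from Hopf algebra morphisms $H\to\QSh(A)$ to algebra morphisms $H^+\to A$. These facts are formal consequences of the universal property of $T(A)$, and hold over any ring. If the product of $A$ is zero, $\QSh(A)$ is the shuffle algebra. If $A=xK[x]$ with $x$ of degree $1$, it is $\QSym$, the word $x^{a_1}\otimes\dots\otimes x^{a_k}$ being the monomial function $M_{(a_1,\dots,a_k)}$.

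The next statement is essentially known \cite{BR,Kuhn}. It contains the theorem of Hazewinkel that $\QSym$ is polynomial over $\Z$ \cite{Haz}. An algebra is called reduced if it has no non-zero nilpotent element.

\begin{prop}\label{reduced}
Over $\Z$, the Hopf algebra $\QSh(A)$ is polynomial if and only if $A/pA$ is reduced for all $p$.
\end{prop}

\begin{proof}
Put $H=\QSh(A)$. The $p$-th power map of $H/pH$ is a coalgebra morphism and commutes with $\pi$. It therefore sends $a_1\otimes\dots\otimes a_k$ to $a_1^p\otimes\dots\otimes a_k^p$, so that $H/pH$ is reduced if and only if $A/pA$ is. This proves that the condition is necessary.

Conversely, by the theorems of Leray and Borel \cite[Section 7]{MM}, $H\otimes\Q$ is polynomial and $H/pH$ is a tensor product of algebras with one generator. If $H/pH$ is reduced, it is thus polynomial. The number of generators in each degree is determined by the Poincar\'e series, so $Q(H)_n\otimes\mathbb{F}_p$ and $Q(H)_n\otimes\Q$ have the same dimension for all $p$. Hence $Q(H)_n$ is free. Lifting bases of these groups gives a surjection onto $H$ from a polynomial algebra with the same Poincar\'e series, and this surjection is bijective.
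\end{proof}

\subsection{Finite spaces}

We follow \cite{FMP}. A finite space, or space, is an isomorphism class of finite preordered sets, and its open sets are its upper sets. We write $x<y$ if $x\leq y$ and $y\not\leq x$; two points are equivalent if $x\leq y\leq x$. The module $\F_K$ has the spaces as a basis and is graded by the number of points. Its product is the disjoint union, and its coproduct is
$$\Delta(X)=\sum_{O\text{ open in }X}(X\setminus O)\otimes O.$$
The join $X\succ Y$ is the union of $X$ and $Y$, with $x<y$ for all $x\in X$, $y\in Y$. Each space is in a unique way a join of non-empty join-indecomposable spaces \cite[Theorem 4]{FMP}. For $q\in K$, one puts
$$\phi_q(X)=\sum_{k}\ \sum_{f}q^{\alpha(f)}M_{(|f^{-1}(1)|,\dots,|f^{-1}(k)|)},$$
where $f$ runs over the order-preserving surjections $X\to\{1,\dots,k\}$ and $\alpha(f)$ is the number of pairs $x<y$ with $f(x)=f(y)$. By \cite[Theorems 19 and 21]{FMP}, $\F_K$ is a Hopf algebra and $\phi_q:\F_K\to\QSym$ is a Hopf algebra morphism when $K$ is a field. These assertions are identities with coefficients in $\Z[q]$, so they hold for any $K$.

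{\bf Notations.} We write $\bullet_n$ for the space with $n$ equivalent points, and $\bullet=\bullet_1$. It is primitive, and $\phi_q(\bullet_n)=M_{(n)}$. The number of join-indecomposable spaces with $n$ points is written $\nu_n$.

\begin{prop}\label{spaces}
The Hopf algebra $\F_K$ is polynomial and cofree, of type $\nu$. Moreover, $\nu_n>\sum_{d<n}\nu_d$ for all $n\geq1$.
\end{prop}

\begin{proof}
The connected spaces are polynomial generators. Let $V$ be the span of the join-indecomposable spaces, and $\F_K\to T(V)$ the coalgebra morphism induced by the projection that kills the other spaces. Let $X=X_1\succ\dots\succ X_k$, with the $X_i$ join-indecomposable. A subspace of $X$ that meets two of the $X_i$ is join-decomposable. Consequently, the image of $X$ is $X_1\otimes\dots\otimes X_k$ plus longer words, and the morphism is bijective.

Let $n\geq2$, and let $h$ be the number of spaces with $n-1$ points. Adding an isolated point to these spaces gives $h$ distinct disconnected, hence join-indecomposable, spaces. As $\bullet_n$ is also join-indecomposable, $\nu_n>h$. Finally, any join-indecomposable space with at most $n-1$ points is the first factor of some space with $n-1$ points, so $h\geq\sum_{d<n}\nu_d$.
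\end{proof}

\section{Frobenius maps on primitive elements}

In this section and the next one, the ground ring is $\Z$.

\subsection{Two congruences}

Fix $p$, and let $S=\Z[a_1,a_2,\dots]$ be a polynomial ring. We write $\sigma_p$, or $\sigma$, for the ring endomorphism $a_i\mapsto a_i^p$. It satisfies $\sigma(y)\equiv y^p \pmod p$. It maps the basis of monomials injectively into itself, so it is injective modulo any integer.

Let $k\geq0$. We say that $y\in S$ is \emph{$k$-flat} if all its partial derivatives are divisible by $p^k$. This can be checked one monomial at a time, and means that $y$ is a sum of terms
\begin{equation}\label{flat}
c\,p^{k-l}\mu^{p^l},\qquad c\in\Z,\quad 0\leq l\leq k,\quad \mu\text{ a monomial}.
\end{equation}
The following congruence is classical in Dieudonn\'e theory; compare \cite{Katz}.

\begin{lemma}\label{crys}
Let $f:S\to S'$ be a morphism between polynomial rings. If $y\in S$ is $k$-flat, then $f\sigma(y)\equiv\sigma f(y)\pmod{p^{k+1}}$.
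\end{lemma}

\begin{proof}
For a monomial $\mu$, both $f\sigma(\mu)$ and $\sigma f(\mu)$ are congruent to $f(\mu)^p$ modulo $p$. Their $p^l$-th powers are then congruent modulo $p^{l+1}$, and we conclude by (\ref{flat}).
\end{proof}

\begin{lemma}\label{primflat}
Let $H=\Z[a_1,a_2,\dots]$ be a polynomial Hopf algebra and $y\in H^+$. If $\rD(y)$ and the linear part of $y$ are divisible by $p^k$, then $y$ is $k$-flat.
\end{lemma}

\begin{proof}
Let $\xi_i:H\to\Z$ be the map that takes the coefficient of $a_i$. Then $\delta_i=(\Id\otimes\xi_i)\circ\Delta$ is a derivation of $H$, and $\delta_i(y)\equiv\xi_i(y)\equiv0\pmod{p^k}$. For degree reasons, $\delta_i(a_i)=1$, and $\delta_i(a_j)=0$ if $j\neq i$ and $|a_j|\leq|a_i|$. Therefore
$$\delta_i(y)=\frac{\partial y}{\partial a_i}+\sum_{|a_j|>|a_i|}\delta_i(a_j)\frac{\partial y}{\partial a_j}.$$
The lemma follows by decreasing induction on $|a_i|$.
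\end{proof}

In particular, a primitive element with no linear part is $k$-flat for all $k$, and is zero. So $\Prim(H)\to Q(H)$ is injective.

\subsection{The lattices of a polynomial Hopf algebra}

{\bf Notations.} Let $H$ be a polynomial Hopf algebra and $n\geq1$. We put $P_n=\Prim(H)_n$. We denote by $L_n$ the set of elements of $P_n\otimes\Q$ whose linear part has integer coefficients. Thus $L_n$ identifies with a direct summand of $Q(H)_n$, and contains $P_n$ with finite index. We also put
$$\Theta_n(H)=\{s\in ((H^+)^2)_n\otimes\Q/\Z\mid\rD(s)=0\}.$$
Since $(H^+)^2$ is a direct summand of $H$, this is a subgroup of $(H_n\otimes\Q)/H_n$.

We say that $H$ is \emph{$n$-cofree} if there is a coalgebra morphism $H\to T(V)$ that is bijective in degrees at most $n$. Lemma~\ref{cofree}(1) then holds in these degrees.

\begin{prop}\label{key}
Let $H$ be a polynomial Hopf algebra.
\begin{enumerate}
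\item If $H$ is $n$-cofree, reduction modulo $H_n$ identifies $L_n/P_n$ with $\Theta_n(H)$.
\item If $H$ is $(n-1)$-cofree, the maps $x\mapsto\sigma_p(x)/p$, from $(L_{n/p})_{(p)}$ to $(H_n\otimes\Q)/(H_n)_{(p)}$, induce an isomorphism
$$\theta_n:\bigoplus_{p\mid n}(L_{n/p}/pP_{n/p})_{(p)}\longrightarrow\Theta_n(H).$$
\item These isomorphisms commute with Hopf algebra morphisms. In particular, they do not depend on the choice of generators.
\end{enumerate}
\end{prop}

\begin{proof}
1. The class of $x\in L_n$ has zero linear part, so it lies in $\Theta_n(H)$. It vanishes exactly when $x\in P_n$. Conversely, by Lemma~\ref{cofree}(1), any element of $\Theta_n(H)$ is the class of some $x\in P_n\otimes\Q$, and the linear part of $x$ is integral.

2. We fix $p$ and compare the $p$-primary components. By Lemma~\ref{crys}, applied to $\Delta:H\to H\otimes H$, any $k$-flat element $z\in H^+$ satisfies
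\begin{equation}\label{congr}
\rD\sigma(z)\equiv(\sigma\otimes\sigma)\rD(z)\pmod{p^{k+1}}.
\end{equation}
Suppose that $n=pm$. Up to a unit of $\Z_{(p)}$, an element $x$ of $(L_m)_{(p)}$ has the form $z/p^k$, where $z\in P_m$ has linear part divisible by $p^k$. By Lemma~\ref{primflat}, $z$ is $k$-flat. As $\sigma(z)\in(H^+)^2$, it follows from (\ref{congr}) that the class of $\sigma(x)/p$ lies in $\Theta_n(H)_{(p)}$. This class is zero if and only if $x/p\in (H_m)_{(p)}$, that is, if and only if $x\in p(P_m)_{(p)}$. So $\theta_n$ is well defined and injective.

Now let $n$ be arbitrary. An element of $\Theta_n(H)_{(p)}$ is the class of $s/p^{k+1}$, with $k\geq0$, $s\in((H^+)^2)_n$ and $\rD(s)\equiv0\pmod{p^{k+1}}$. By Lemma~\ref{primflat}, $s$ is $(k+1)$-flat. Modulo $p^{k+1}$, it is thus a sum of terms $c\,p^{k+1-l}\mu^{p^l}$ of degree $n$, with $1\leq l\leq k+1$. If $p\nmid n$, there are no such terms and the class is zero. If $n=pm$, then $s\equiv\sigma(z)\pmod{p^{k+1}}$, where $z\in H_m$ is the sum of the terms $c\,p^{k+1-l}\mu^{p^{l-1}}$ and is $k$-flat. By (\ref{congr}) and the injectivity of $\sigma\otimes\sigma$ modulo $p^{k+1}$, we have $\rD(z)\equiv0\pmod{p^{k+1}}$. By Lemma~\ref{cofree}(1) in degree $m$, we can add to $z$ an element of $p^{k+1}H_m$ so as to make it primitive. Its linear part is still divisible by $p^k$. Hence $z/p^k\in L_m$, and this element is sent to the class of $s/p^{k+1}$.

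3. A Hopf algebra morphism preserves the groups $P_n$, $L_n$ and $\Theta_n$. It commutes with $\theta_n$ by Lemma~\ref{crys}, applied to the elements $z$ above.
\end{proof}

\section{Frobenius lattices}

\subsection{From lattices to Hopf algebras}

\begin{defi}
\begin{enumerate}
\item A Frobenius lattice $D$ consists, for each $n\geq1$, of a free abelian group $L_n$ of finite rank, a subgroup $P_n$ of finite index, and an isomorphism
$$\theta_n:C_n\longrightarrow L_n/P_n,\qquad\text{where }C_n=\bigoplus_{p\mid n}(L_{n/p}/pP_{n/p})_{(p)}.$$
Its type is the sequence of the ranks of the $L_n$.
\item A morphism $u:D\to D'$ is a family of linear maps $u_n:L_n\to L'_n$ such that $u_n(P_n)\subseteq P'_n$, and such that the induced maps commute with the $\theta_n$.
\end{enumerate}
\end{defi}

The construction of $C_n$ is additive. Hence a direct sum of two Frobenius lattices is a Frobenius lattice, and so is the kernel of a morphism that has a section. By Proposition~\ref{key}, a polynomial cofree Hopf algebra $H$ defines functorially a Frobenius lattice $D(H)$ of the same type.

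\begin{theo}\label{equiv}
Let $H$ and $H'$ be polynomial cofree Hopf algebras over $\Z$.
\begin{enumerate}
\item Any morphism $D(H)\to D(H')$ is induced by a Hopf algebra morphism $f:H\to H'$.
\item The morphism $f$ is an isomorphism if and only if $D(f)$ is.
\item Any Frobenius lattice is isomorphic to the lattice of a polynomial cofree Hopf algebra.
\end{enumerate}
\end{theo}

\begin{proof}
1. Let $u:D(H)\to D(H')$, and suppose that $f$ is defined on $H^{[n-1]}$ and induces $u_m$ for $m<n$. Let $f_0$ be an extension to $H^{[n]}$ (Lemma~\ref{extend}). The maps $f_0$ and $u$ induce the same map $C_n\to C'_n$. By Proposition~\ref{key}(3), they induce the same map $L_n/P_n\to L'_n/P'_n$. So $u_n-f_0$ sends $L_n$ into $P'_n$. As $L_n$ is a direct summand of $Q(H)_n$, this map extends to a linear map $Q(H)_n\to P'_n$. Adding the latter to $f_0$, as in Lemma~\ref{extend}(1), gives an extension of $f$ that induces $u_n$.

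2. A morphism between cofree Hopf algebras is bijective as soon as it is bijective on primitive elements.

3. Let $D=(L_n,P_n,\theta_n)$ and $P=\bigoplus P_n$. We construct an increasing sequence of polynomial Hopf algebras $S^{(n)}$, starting from $S^{(0)}=\Z$. The algebra $S^{(n)}$ will be generated in degrees at most $n$. It will come with a coalgebra morphism $\gamma:S^{(n)}\to T(P)$ that is bijective in degrees at most $n$ and identifies, in these degrees, the data $(L_m,P_m,\theta_m)$ of $S^{(n)}$ with those of $D$.

Let $S=S^{(n-1)}$ be given. Write $T(P)_n=W\oplus P_n$, where $W$ is spanned by the words of length at least $2$, and let $w:S_n\to W$ be the first component of $\gamma$. The map $\gamma$ is bijective in degrees less than $n$, and $\rD$ is split injective on $W$. Hence, for any abelian group $M$, the maps $w$ and $\rD$ have the same kernel on $S_n\otimes M$. Since $S_n\subseteq(S^+)^2$, it follows that $w$ is injective and that its kernel on $S_n\otimes\Q/\Z$ is $\Theta_n(S)$.

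Proposition~\ref{key}(2) identifies $\Theta_n(S)$ with $C_n$. The map $\theta_n$ of $D$ therefore gives an injection
$$\iota:\Theta_n(S)\longrightarrow L_n/P_n\subseteq P_n\otimes\Q/\Z.$$
There is a basis $(e_i)$ of $S_n$ and integers $d_i\geq1$ such that the finite group $\Theta_n(S)$ is generated by the classes of the $e_i/d_i$. Choose $x_i\in P_n\otimes\Q$ representing $\iota(e_i/d_i)$, and define $\lambda:S_n\to P_n$ by $\lambda(e_i)=d_ix_i$. Then $\lambda$ induces $\iota$ on $\Theta_n(S)$. The injective map
$$(w,\lambda):S_n\longrightarrow W\oplus P_n=T(P)_n$$
thus remains injective after tensoring with $\Q/\Z$. In other words, its image is a direct summand.

Let $b_1,\dots,b_t$ be a basis of a complement. We define $S^{(n)}$ as the polynomial algebra $S[B_1,\dots,B_t]$, where $B_i$ has degree $n$ and
$$\rD(B_i)=(\gamma^{-1}\otimes\gamma^{-1})\rD(b_i).$$
The right-hand side is a cocycle, so $S^{(n)}$ is a Hopf algebra. We keep $\gamma$ in degrees less than $n$. In degree $n$, we redefine it as $(w,\lambda)$ on $S_n$, and we put $\gamma(B_i)=b_i$. This map is bijective in degrees at most $n$. It is compatible with the coproducts, since $\lambda$ takes primitive values, and it extends to a coalgebra morphism by the universal property of $T(P)$. Finally, $\Theta_n(S^{(n)})=\Theta_n(S)$, and $\gamma$ sends an element $s$ of this group to $(0,\iota(s))$. By Proposition~\ref{key}(1), the lattice $L_n$ and the map $\theta_n$ of $S^{(n)}$ are the prescribed ones.

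The union of the $S^{(n)}$ is the required Hopf algebra.
\end{proof}

\subsection{The classification}

It remains to classify Frobenius lattices. This relies on an elementary fact.

\begin{lemma}\label{surj}
Let $C=\Z/d_1\Z\oplus\dots\oplus\Z/d_r\Z$, with $r\geq1$ and positive integers $d_1\mid d_2\mid\dots\mid d_r$. To a surjection $\rho:\Z^r\to C$, associate the determinant of the induced automorphism of $(\Z/d_1\Z)^r=C/d_1C$. This gives a bijection from the set of orbits of surjections under $SL_r(\Z)$ to $(\Z/d_1\Z)^\times$.
\end{lemma}

\begin{proof}
Put $d=d_r$. A surjection is given by a square matrix $M$ whose $i$-th row is defined modulo $d_i$. For $p\mid d$, the rows with $p\mid d_i$ are independent modulo $p$, and the other rows can be changed at will modulo $p$. By the Chinese remainder theorem, we can choose $M$ in $GL_r(\Z/d\Z)$.

Let $M$ and $M'$ be two such matrices, with the same determinant modulo $d_1$. Multiplying the first row of $M'$ by a unit congruent to $1$ modulo $d_1$ does not change the surjection, so we may assume that $M^{-1}M'\in SL_r(\Z/d\Z)$. This matrix lifts to $SL_r(\Z)$, which proves injectivity. For surjectivity, lift a unit of $\Z/d_1\Z$ to a unit $u$ of $\Z/d\Z$ and take the diagonal matrix $(u,1,\dots,1)$.
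\end{proof}

\begin{defi}
A sequence $r=(r_n)_{n\geq1}$ of non-negative integers is admissible if $r_d\leq r_n$ whenever $d\mid n$. In that case, if $r_n>0$, we denote by $k_p(n)$ the largest $k$ such that $p^k\mid n$ and $r_{n/p^k}=r_n$. If $r_n=0$, we put $k_p(n)=0$. Let $g_n=\prod_pp^{k_p(n)}$. We define $\Gamma(r)$ as the quotient of
$$\prod_{n\geq1}(\Z/g_n\Z)^\times=\prod_{n\geq1}\ \prod_{p\mid g_n}(\Z/p^{k_p(n)}\Z)^\times$$
by the subgroup of the families $(\varepsilon_n\varepsilon_{n/p})_{n,p}$, where $(\varepsilon_n)$ runs over all sequences of signs.
\end{defi}

\begin{theo}\label{classif}
There is a polynomial cofree Hopf algebra of type $r$ over $\Z$ if and only if $r$ is admissible. The isomorphism classes of such Hopf algebras are then in bijection with $\Gamma(r)$. The same statements hold for Frobenius lattices of type $r$.
\end{theo}

\begin{proof}
By Theorem~\ref{equiv}, it is enough to treat Frobenius lattices. The group $C_n$ depends only on the data in degrees less than $n$. Giving $P_n$ and $\theta_n$ amounts to giving a surjection $\rho_n:L_n\to C_n$, whose kernel is $P_n$.

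We first describe $C_n$. We agree that $r_x=0$ if $x$ is not an integer. The group $(L_m/pP_m)_{(p)}$ is a sum of $r_m$ non-trivial cyclic groups. Their orders are $p$ times those of the cyclic factors of $(L_m/P_m)_{(p)}$, trivial factors included. By induction on $n$, the group $(C_n)_{(p)}$ has exactly $r_{n/p^l}$ cyclic factors of order at least $p^l$, for each $l\geq1$. So a surjection $\rho_n$ exists if and only if $r_{n/p}\leq r_n$ for all $p\mid n$. This proves the first assertion.

Let $r$ be admissible. If $r_n=0$, then $C_n=0$ and there is nothing to choose. If $r_n>0$, write $C_n$ as a sum of $r_n$ cyclic groups, as in Lemma~\ref{surj}. Then $p^l$ divides $d_1$ if and only if $r_{n/p^l}=r_n$, so that $d_1=g_n$. Let $p\mid g_n$ and $k=k_p(n)$. The group $C_n/p^kC_n$ is a quotient of $L_{n/p}/p^kL_{n/p}$ and has the same order, so they are equal. Hence $\rho_n$ induces an isomorphism
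$$L_n/p^kL_n\longrightarrow L_{n/p}/p^kL_{n/p}.$$
Let us orient each non-zero $L_n$, by choosing a generator of its top exterior power. This isomorphism then has a determinant $\delta_{n,p}\in(\Z/p^k\Z)^\times$.

The family $(\delta_{n,p})$ is invariant under orientation-preserving isomorphisms. By Lemma~\ref{surj}, the $\rho_n$ can be chosen one after the other so that it takes any given value. Suppose that two oriented lattices have the same family, and that an orientation-preserving isomorphism has been constructed in degrees less than $n$. It identifies the two groups $C_n$, and the two surjections $\rho_n$ then have the same determinant modulo $g_n$. By Lemma~\ref{surj}, the isomorphism extends to degree $n$. Oriented lattices are therefore classified by $\prod_n(\Z/g_n\Z)^\times$. Changing the orientation of each $L_n$ by a sign $\varepsilon_n$ multiplies $\delta_{n,p}$ by $\varepsilon_n\varepsilon_{n/p}$, and the theorem follows.
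\end{proof}

\subsection{Rigid and non-rigid types}\label{examples}

\begin{cor}\label{rigid}
Let $r$ be admissible. Consider the graph on the positive integers that has an edge $\{n,n/2\}$ when $4\mid g_n$, and an edge $\{n,n/3\}$ when $3\mid g_n$. The polynomial cofree Hopf algebra of type $r$ over $\Z$ is unique up to isomorphism if and only if all the $g_n$ divide $12$ and this graph has no cycle. This is the case, in particular, if $r$ is strictly increasing.
\end{cor}

\begin{proof}
If some $p^{k_p(n)}$ is at least $5$, then $\Gamma(r)$ maps onto the non-trivial group $(\Z/p^{k_p(n)}\Z)^\times/\{\pm1\}$. Otherwise, all the $g_n$ divide $12$, and $\Gamma(r)$ is the group of $\{\pm1\}$-valued functions on the edges, modulo coboundaries. It is trivial exactly when there is no cycle. If $r$ is strictly increasing, all the $g_n$ are equal to $1$.
\end{proof}

\begin{cor}\label{forms}
There are $2^{\aleph_0}$ isomorphism classes of polynomial cofree Hopf algebras over $\Z$ with the Poincar\'e series of $\QSym$. The only one that contains a quasi-shuffle algebra is the class of $\QSym$.
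\end{cor}

\begin{proof}
Here $r_n=1$ and $g_n=n$. The components $\delta_{p,p}$ give a surjection from $\Gamma(r)$ onto $\prod_{p\geq5}\mathbb{F}_p^\times/\{\pm1\}$, whence the cardinality. Suppose that $\QSh(A)$ is polynomial of type $r$, and let $x$ generate $A_1$. By Proposition~\ref{reduced}, $x^n$ is non-zero modulo every prime. So it generates $A_n$, and $A=x\Z[x]$.
\end{proof}

{\bf Remarks.} \begin{enumerate}
\item In this example, $\delta_{p,p}$ is easy to read. If $x$ and $y$ generate $P_1$ and $P_p$, then $y\equiv\delta_{p,p}\,x^p\pmod p$. For $\QSym$, one has $M_{(p)}\equiv M_{(1)}^p$. A form in which $y\equiv2x^5\pmod 5$ is not isomorphic to it.
\item The invariant in $\Gamma(r)$ disappears over every field. For $\Q$, see \cite{AT}. For $\mathbb{F}_p$, Kuhn \cite{Kuhn} proves, in dual form, that a cofree Hopf algebra $H$ is determined by $\Prim(H)$ with its $p$-th power map $F$, provided that $\Prim(H)$ is a direct summand of $H^+$ as a module over $\mathbb{F}_p[F]$. If $H$ is polynomial, then $H\otimes H$ is reduced, so $F$ is injective on $\Prim(H)$ and on $H^+/\Prim(H)$. Being graded, both modules are free. The hypothesis is thus satisfied, and $H$ is determined by its type.
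\end{enumerate}

\section{The structure of the Hopf algebra of finite spaces}

\subsection{Uniqueness over the integers}

\begin{theo}\label{unique}
\begin{enumerate}
\item Any polynomial cofree Hopf algebra over $\Z$ with the same Poincar\'e series as $\F_\Z$ is isomorphic to $\F_\Z$.
\item $\F_\Z$ is isomorphic to $\QSh(A)$ if and only if $A_n$ has rank $\nu_n$ for all $n$ and $A/pA$ is reduced for all $p$.
\item A polynomial cofree Hopf algebra $H$ of type $r$ is a Hopf algebra retract of $\F_\Z$ if and only if the sequence $\nu-r$ is admissible.
\end{enumerate}
\end{theo}

\begin{proof}
By Proposition~\ref{spaces}, $\nu$ is strictly increasing. So (1) follows from Corollary~\ref{rigid}, and (2) follows from (1) and Proposition~\ref{reduced}.

If $f:\F_\Z\to H$ has a section, the kernel of $D(f)$ is a Frobenius lattice of type $\nu-r$, and this type is admissible. Conversely, if $\nu-r$ is admissible, let $D'$ be a lattice of this type. Then $D(H)\oplus D'$ has type $\nu$, so it is isomorphic to $D(\F_\Z)$. By Theorem~\ref{equiv}, the projection on $D(H)$ comes from a morphism $\F_\Z\to H$. The latter is surjective on primitive elements, and has a section by Lemma~\ref{extend}(2).
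\end{proof}

For instance, all the Hopf algebras of Corollary~\ref{forms} are retracts of $\F_\Z$.

Let us exhibit an algebra $A$ satisfying the conditions in (2). Define integers $m_n$ by $\nu_n=\sum_{d\mid n}m_d$. By induction, Proposition~\ref{spaces} gives $0<m_n\leq\nu_n$. From the values of $\nu_n$ listed in \cite{FMP}, one obtains:
$$\begin{array}{c|c|c|c|c|c|c|c|c|c}
n&1&2&3&4&5&6&7&8&9\\
\hline \nu_n&1&2&4&14&62&373&2\:722&24\:591&275\:056\\
\hline m_n&1&1&3&12&61&368&2\:721&24\:577&275\:052
\end{array}$$

{\bf Notations.} Let $x_1,x_2,\dots$ be variables, exactly $m_d$ of which have degree $d$, with $x_1$ of degree $1$. We put
$$\mathcal{A}_K=\bigoplus_{i\geq1}x_iK[x_i],\qquad x_ix_j=0\ \text{ for }i\neq j.$$
Its component of degree $n$ has rank $\nu_n$. The projection $\pr:\mathcal{A}_K\to x_1K[x_1]$ is an algebra morphism, and induces a Hopf algebra morphism $\QSh(\pr):\QSh(\mathcal{A}_K)\to\QSym$.

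\subsection{The morphisms to quasi-symmetric functions}

We first remove the parameter $q$. Automorphisms of the following kind also arise from the second coproduct on finite spaces \cite{FFM,Foissy}; we give a direct construction.

\begin{lemma}\label{tau}
For any $K$ and any $q\in K$, there is a Hopf algebra automorphism $\tau_q$ of $\F_K$ such that $\phi_q=\phi_0\circ\tau_q$.
\end{lemma}

\begin{proof}
Let $c(X)$ be the number of equivalence classes of points of $X$. Open sets are unions of classes, so $c$ is a second grading of the Hopf algebra $\F_K$. We define $\tau_q$ on the $\F_K^{[n]}$, by induction on $n$, in such a way that $\tau_q(X)-X$ is always a combination of spaces with fewer classes than $X$. This property is stable under products, and implies that $\tau_q$ is bijective.

Let $X$ be a connected space with $n$ points. If $c(X)=1$, then $X=\bullet_n$ and we put $\tau_q(X)=X$. Otherwise, consider the cocycle $(\tau_q\otimes\tau_q)\rD(X)-\rD(X)$. All its terms have fewer than $c(X)$ classes in total. By Lemma~\ref{cofree}(2) and homogeneity, it equals $\rD(b)$, where $b$ is a combination of spaces with $n$ points and fewer than $c(X)$ classes. By the induction hypothesis, $\phi_0(X+b)$ and $\phi_q(X)$ have the same reduced coproduct. Their difference is therefore $tM_{(n)}$ for some $t\in K$, and we put $\tau_q(X)=X+b-t\,\bullet_n$.
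\end{proof}

\begin{theo}\label{main}
For any commutative ring $K$ and any $q\in K$, there is a Hopf algebra isomorphism
$$\Psi_q:\F_K\longrightarrow\QSh(\mathcal{A}_K)\qquad\text{such that}\qquad\phi_q=\QSh(\pr)\circ\Psi_q.$$
In particular:
\begin{enumerate}
\item $\F_K$ is the enveloping algebra of a $B_\infty$-algebra whose operations $M_{k,l}$, $k,l\geq1$, all vanish except $M_{1,1}$.
\item $\phi_q$ has a Hopf algebra section. Its kernel corresponds to the span of the words with at least one letter $x_i^a$, $i\geq2$.
\item The graded dual of $\F_K$ is the free associative algebra on elements $S_{i,a}$, $i,a\geq1$, of degree $a|x_i|$, with $\Delta(S_{i,a})=\sum_{b=0}^aS_{i,b}\otimes S_{i,a-b}$ and $S_{i,0}=1$.
\end{enumerate}
\end{theo}

\begin{proof}
It is enough to treat the case $K=\Z$, $q=0$. The general case then follows by extending scalars and putting $\Psi_q=\Psi_0\circ\tau_q$.

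Since $\phi_0(\bullet_n)=M_{(n)}$, the morphism $\phi_0$ is surjective on primitive elements. By Proposition~\ref{reduced} and Lemma~\ref{extend}(2), it has a section. Hence
$$D(\F_\Z)\cong D(\QSym)\oplus D',$$
where the first projection is $D(\phi_0)$ and $D'$ has type $(\nu_n-1)_{n\geq1}$. Let $A'=\bigoplus_{i\geq2}x_i\Z[x_i]$. It is reduced modulo every prime, so $\QSh(A')$ is polynomial and cofree, and has the same type as $D'$. This type is strictly increasing. By Theorem~\ref{classif}, $D'\cong D(\QSh(A'))$. By Theorem~\ref{equiv}, the second projection is induced by a Hopf algebra morphism $\psi:\F_\Z\to\QSh(A')$.

The algebra morphism
$$(\pi\circ\phi_0,\ \pi\circ\psi):\F_\Z^+\longrightarrow x_1\Z[x_1]\oplus A'=\mathcal{A}_\Z$$
is then bijective on $\Prim(\F_\Z)$. The associated Hopf algebra morphism $\Psi_0:\F_\Z\to\QSh(\mathcal{A}_\Z)$ is thus an isomorphism. The morphisms $\QSh(\pr)\circ\Psi_0$ and $\phi_0$ have the same composite with $\pi$, so they are equal.

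Assertion (1) holds in any quasi-shuffle algebra. The section in (2) comes from the inclusion of $x_1K[x_1]$ in $\mathcal{A}_K$. In (3), $S_{i,a}$ is the element dual to the letter $x_i^a$ in the basis of words.
\end{proof}

{\bf Remarks.} Let $K\neq0$.
\begin{enumerate}
\item The operation $M_{1,1}$ cannot be removed as well, unless $K$ is a $\Q$-algebra. Indeed, in a shuffle algebra the $p$-th power of an element of degree $1$ is divisible by $p$, whereas $\bullet^p$ is a basis element of $\F_K$.
\item The morphism $\phi_q$ also sends the join to a product $\succ_q$ on $\QSym$ \cite[Proposition 22]{FMP}, but no section preserves both products. Such a section would send $M_{(1)}$ to $\bullet$. Its image would contain the five posets with three points, which are built from $\bullet$ by unions and joins, whereas $\QSym_3$ has rank $4$.
\item The span of the $T_0$-spaces, that is, of finite posets, is also a quasi-shuffle algebra over $\Z$. The proof of Proposition~\ref{spaces} shows that it is polynomial and cofree, with $r_1=r_2=1$ and $r_n\geq\sum_{d<n}r_d$. Hence $g_2=2$ and $g_n=1$ for $n\neq2$, so that Corollary~\ref{rigid} applies. The same inequality shows that $r$ is the sequence of ranks of a direct sum of algebras $x\Z[x]$.
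\item The isomorphism $\Psi_q$ is constructed degree by degree and depends on choices. We do not know a closed formula for it, comparable to the ones obtained in characteristic zero in \cite{FP}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AT} F. Aliniaeifard and N. Thiem, \emph{Hopf structures in the representation theory of direct products}, Electron. J. Combin. \textbf{29} (2022).

\bibitem{AGGSZ} N. Andrews, L. Gagnon, F. G\'elinas, E. Schlums and M. Zabrocki, \emph{When are Hopf algebras determined by integer sequences?}, arXiv:2505.06941.

\bibitem{BR} A. Baker and B. Richter, \emph{Quasisymmetric functions from a topological point of view}, Math. Scand. \textbf{103} (2008), 208--242.

\bibitem{BG} V. Buchstaber and J. Grbi\'c, \emph{Hopf algebras and homotopy invariants}, arXiv:1011.2549.

\bibitem{FFM} F. Fauvet, L. Foissy and D. Manchon, \emph{The Hopf algebra of finite topologies and mould composition}, arXiv:1503.03820.

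\bibitem{Foissy} L. Foissy, \emph{Commutative and non-commutative bialgebras of quasi-posets and applications to Ehrhart polynomials}, arXiv:1605.08310.

\bibitem{FMP} L. Foissy, C. Malvenuto and F. Patras, \emph{Infinitesimal and $B_\infty$-algebras, finite spaces, and quasi-symmetric functions}, arXiv:1403.7488.

\bibitem{FP} L. Foissy and F. Patras, \emph{Commutative $B_\infty$-algebras are shuffle algebras}, arXiv:2401.13317.

\bibitem{Fontaine} J.-M. Fontaine, \emph{Groupes $p$-divisibles sur les corps locaux}, Ast\'erisque \textbf{47--48} (1977).

\bibitem{GLM} P. Goerss, J. Lannes and F. Morel, \emph{Vecteurs de Witt non commutatifs et repr\'esentabilit\'e de l'homologie modulo $p$}, Invent. Math. \textbf{108} (1992), 163--227.

\bibitem{Haz} M. Hazewinkel, \emph{The algebra of quasi-symmetric functions is free over the integers}, Adv. Math. \textbf{164} (2001), 283--300.

\bibitem{Hoffman} M. E. Hoffman, \emph{Quasi-shuffle products}, J. Algebraic Combin. \textbf{11} (2000), 49--68.

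\bibitem{Katz} N. M. Katz, \emph{Crystalline cohomology, Dieudonn\'e modules, and Jacobi sums}, in Automorphic forms, representation theory and arithmetic (Bombay, 1979), Tata Institute of Fundamental Research, 1981.

\bibitem{Kuhn} N. J. Kuhn, \emph{Split Hopf algebras, quasi-shuffle algebras, and the cohomology of $\Omega\Sigma X$}, arXiv:1907.04411.

\bibitem{MM} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem{NR} K. Newman and D. E. Radford, \emph{The cofree irreducible Hopf algebra on an algebra}, Amer. J. Math. \textbf{101} (1979), 1025--1045.

\bibitem{RW} D. C. Ravenel and W. S. Wilson, \emph{Bipolynomial Hopf algebras}, J. Pure Appl. Algebra \textbf{4} (1974).

\bibitem{Shay} P. B. Shay, \emph{Bipolynomial Hopf algebras, $H^*(BSU;\Z)$ et al.}, J. Pure Appl. Algebra \textbf{9} (1977).

\end{thebibliography}

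\end{document}
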